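\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newcommand{\Sp}{\mathbb S}
\newcommand{\X}{\mathbb X}
\newcommand{\M}{\mathcal M}
\newcommand{\I}{\mathcal I}
\newcommand{\one}{\mathbf 1}
\newcommand{\ug}{\underline g}
\newcommand{\um}{\underline m}
\newcommand{\uphi}{\underline\varphi}
\newcommand{\ophi}{\bar\varphi}
\newcommand{\fit}{\hat\theta}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{Monotone Comparative Dynamics with\\ Misspecified Bayesian Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Ghosh (2025) shows that a positive shock raises the least and the greatest Berk--Nash equilibrium models of a misspecified Markov decision process with a scalar, identified parameter. We prove comparative statics for the learning process itself. If a strict positive shock arrives at date $T$, then with probability at least $1-Ce^{-cT}$ every long-run belief of the shocked agent lies above every long-run belief she would otherwise have held. Convergence, uniqueness and stability are not assumed. The result holds for an identified parameter that is scalar, or of any dimension when actions increase with beliefs. For all but countably many shock sizes, a late shock takes the agent to the next equilibrium up. The exponential order is optimal, and in the scalar case we find the exact condition on the shock. When actions increase with beliefs, we also remove identification and the dimension restriction from the equilibrium theorem.
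\end{abstract}

\noindent\emph{Journal of Economic Literature} Classification Numbers: C61, C62, D83.

\section{Introduction}

An agent with a misspecified model acts on her beliefs, her actions generate data, and the data determine which of her models fits best. Esponda and Pouzo (2021; hereafter EP) define the steady states of this loop, called Berk--Nash equilibria, for Markov decision processes. Ghosh (2025) asks how they respond to a \emph{positive shock}, a change that raises the optimal action at every state and belief. His main result, Theorem 2, concerns a monotone environment with a scalar, identified parameter. It says that the least and the greatest equilibrium models rise. It adds that the extremal distributions of states and actions (a) rise if actions increase with beliefs, and (b) fall if actions decrease with beliefs.

A statement about extremal equilibria need not describe the agent. She may be at an intermediate equilibrium, and her beliefs may not converge. In Example 1 below, a shock leaves both extremal equilibria where they were, and the only interior equilibrium after the shock lies below all those before it. Yet the agent's belief rises from $1/2$ to $3/4$ with high probability. Ghosh lists the response of the learning process, and multi-dimensional parameters, as directions for further work. We address both.

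Our main result, Theorem 3, compares two agents who share a history up to date $T$, when one of them receives a strict positive shock. They may be forward-looking Bayesians who experiment. Let $\theta^1_t$ and $\theta^2_t$ be their posterior means. With probability at least $1-Ce^{-cT}$ there are equilibrium models $\theta_1^*$ and $\theta_2^*$ of the old and the new economy such that
\[
\limsup_t\theta^1_t\le\theta_1^*\le\theta_2^*\le\liminf_t\theta_t^2 .
\]
For a scalar parameter, actions may depend on beliefs in any way. If actions increase with beliefs, the parameter may have any dimension, and the comparison extends to state--action frequencies and, up to $\varepsilon$, to every date after $T$. Theorem 4 shows that a late shock of generic size selects the least new equilibrium above the old long-run beliefs.

Two results lead up to this. Theorem 1 proves Ghosh's conclusion (a) without identification and in any dimension. Theorem 2 shows that the extremal equilibria bound the learner almost surely, and that in the scalar case all her limit beliefs are equilibrium models.

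One would like the comparison to hold exactly, for every positive shock at every date. This is false. Proposition 2 shows that the probability of a fall can be at least $16^{-T-1}$ for every $T$, and that strictness, identification and the restriction on dimension or feedback cannot be dropped. It also gives a counterexample to conclusion (b). For a scalar parameter, Proposition 1 replaces strictness by a condition that is sufficient and, under a mixing assumption, necessary.

\head{Related literature.} EP and Anderson et al.\ (2024) give learning foundations for equilibrium in Markov decision processes, conditional on behavior converging. Without a state variable, convergence for scalar parameters is established by Heidhues, K\H oszegi and Strack (2018, 2021) and Esponda, Pouzo and Yamamoto (2021). Theorem 2(b) extends this to Markov decision processes, and we follow the last paper in tracking frequencies. Theorem 2(a) adapts the bounding argument of Milgrom and Roberts (1990), which Frick, Iijima and Ishii (2023) and Esponda and Pouzo (2025) use under misspecification. Theorem 1 uses standard tools of Tarski (1955), Hopenhayn and Prescott (1992) and Milgrom and Roberts (1994).

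The closest antecedents of Theorems 3 and 4 are the correspondence principle of Echenique (2002) and its extension to divergent processes by Balbus et al.\ (2022); see also Sabarwal (2025) on order-nearest equilibria. Those papers work with monotone maps and the adjustment processes they generate. Here the process is a posterior driven by noisy, endogenous Markov data, and in the scalar case it has no monotone structure. Our proof borrows the idea that limit sets of averaging processes are chain recurrent (Bena\"im, Hofbauer and Sorin 2005), which Hirsch (1999) and Bena\"im and Faure (2012) exploit for smooth cooperative systems. Interventions after a long history also appear in an application of Satpathy (2026), for a non-Bayesian rule.

\head{Outline.} Section 2 gives the framework and Section 3 three examples. Section 4 states the results, Section 5 returns to the examples, and Section 6 concludes. The appendices contain preliminaries and proofs.

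\section{General Framework}

The state space $\Sp$, the action space $\X$ and the parameter space $\Theta\subset\mathbb R^d$ are nonempty compact sublattices of Euclidean spaces. We write $|\cdot|$ for the maximum norm and $\one$ for a vector of ones. Limits superior and inferior are taken coordinatewise. The set $\M(\cdot)$ of probability measures carries the usual stochastic order $\le$ and the distance $\|m-m'\|=\sup\int f\,d(m-m')$, the supremum being over $1$-Lipschitz $f$. This distance metrizes weak convergence.

The true transition is $Q(ds'|s,x)$, and the agent's models are $Q_\theta(ds'|s,x)$. For $m\in\M(\Sp\times\X)$, let $m\otimes Q$ be the law of $(s,x,s')$ and $mQ$ the law of $s'$. The primitive subject to shocks is $p=(u,\beta)$, a payoff function $u(s,x,s')$ and a discount factor $\beta\in[0,1)$. We maintain the following regularity conditions.

\begin{definition}\label{def:reg}
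The environment is \emph{regular} if:
\begin{enumerate}
\item[(i)] $u$ is continuous and $Q$ is weakly continuous in $(s,x)$.
\item[(ii)] $Q_\theta(ds'|s,x)=q_\theta(s'|s,x)\nu(ds'|s,x)$, where $\nu$ is a weakly continuous kernel of finite measures and $q\ge0$ is jointly continuous.
\item[(iii)] Put $L(m,\theta)=\int\log q_\theta\,d(m\otimes Q)$. Some closed set $Z$ carries every $m\otimes Q$, the set $\Theta_+=\{\theta:q_\theta>0\text{ on }Z\}$ is nonempty, and $\sup_{\Theta_+}L(m,\cdot)=\sup_\Theta L(m,\cdot)$ for every $m$.
\end{enumerate}
\end{definition}

Condition (iii) holds when $q>0$, and in finite problems whenever $\Theta_+$ is dense. Unlike Ghosh, we state regularity in terms of likelihoods, because we need Bayes' rule. The \emph{best-fit set} is $\Theta(m)=\arg\max_\theta L(m,\theta)$. It is the set of minimizers of the weighted Kullback--Leibler divergence whenever that divergence is finite for some model.

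For $\mu\in\M(\Theta)$, let $V_p(\cdot,\mu)$ be the value function under the fixed kernel $\bar Q_\mu=\int Q_\theta\,\mu(d\theta)$. The loss from action $x$ is
\[
\Gamma_p(s,x,\mu)=V_p(s,\mu)-\int\{u(s,x,s')+\beta V_p(s',\mu)\}\,\bar Q_\mu(ds'|s,x)\ \ge0 .
\]
The optimal actions are $G_p(s,\mu)=\{x:\Gamma_p(s,x,\mu)=0\}$. Let $\I$ be the compact convex set of $m$ whose marginal on $\Sp$ is $mQ$. The \emph{steady states} at belief $\mu$ are
\[
F_p(\mu)=\Big\{m\in\I:\int\Gamma_p(s,x,\mu)\,dm=0\Big\}.
\]
We write $\theta$ for the point mass $\delta_\theta$ in these expressions, and a subscript $i$ for $p_i$.

\begin{definition}[EP]
A pair $(m,\mu)$ is a \emph{Berk--Nash equilibrium} if $m\in F_p(\mu)$ and $\mu(\Theta(m))=1$. The elements of $\Theta(m)$ are then \emph{equilibrium models}, and $E_p$ is the set of all of them. The environment is \emph{identified} if $\Theta(m)$ is a single point $\fit(m)$ for every $m\in\I$.
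\end{definition}

The agent has a prior $\mu_0$ with full support. Along a \emph{path}, she chooses $x_t$ given the past, possibly at random, and $s_{t+1}$ is drawn from $Q(\cdot|s_t,x_t)$. Let $\mu_t$ be her posterior, $\theta_t$ its mean, and $m_t$ the empirical distribution of $(s_\tau,x_\tau)_{\tau<t}$.

\begin{definition}
Fix an increasing function $\omega$ with $\omega(0+)=0$. The agent is a \emph{$p$-learner from date $T$} if
\begin{equation}\label{eq:AO}
\Gamma_p(s_t,x_t,\theta)\le\omega\Big(\|\mu_t-\delta_\theta\|+\frac1{t+1}\Big)\qquad\text{for all }t\ge T,\ \theta\in\Theta .
\end{equation}
\end{definition}

Thus an experienced agent who is nearly sure of a model acts nearly optimally for it.

\begin{lemma}\label{lem:learner}
For a suitable $\omega$, the following are $p$-learners: the \emph{Bayesian} agent, whose action begins a plan that maximizes expected discounted payoff when $\theta\sim\mu_t$; and the \emph{anticipated-utility} agent, who chooses $x_t\in G_p(s_t,\mu_t)$.
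\end{lemma}

\section{Motivating Examples}

In all three examples the models ignore $(s,x)$, so the Bayesian agent maximizes her current expected payoff. Adding a large multiple of the sum of the coordinates of $s'$ to $u$ changes no choice and makes payoffs increasing in $s'$, as Ghosh assumes.

\begin{example}[A subsidy to a risky project]
Let $\Sp=\{0,1,2,3\}$ and $\X=\{0,1,2\}$. The four states yield $y(s')=0,1,0,2$ successes, respectively. Action $0$ leads to state $0$ and action $1$ to state $1$. Action $2$ leads to state $2$ with probability $1/4$ and to state $3$ otherwise. The models are
\[
Q_\theta=\big(\tfrac12(1-\theta)^2,\ 2\theta(1-\theta),\ \tfrac12(1-\theta)^2,\ \theta^2\big),\qquad\theta\in[0,1],
\]
with a uniform prior. The payoff is $xy(s')/2-c(x)$. The shock changes the costs $c$ from $(0,\frac14,1)$ to $(0,\frac14,\frac25)$.

The posterior mean is $\theta_t=(1+\sum_{\tau=1}^t y(s_\tau))/(2+2t)$. Before the shock, the agent chooses $0$ when $\theta_t<1/4$, $1$ when $1/4<\theta_t<3/4$, and $2$ when $\theta_t>3/4$. After it, she chooses $0$ when $\theta_t<1/5$ and $2$ when $\theta_t>1/5$. Since $\fit(m)=\frac12m(x=1)+\frac34m(x=2)$,
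\[
E_1=\{0,\tfrac14,\tfrac12,\tfrac34\},\qquad E_2=\{0,\tfrac15,\tfrac34\}.
\]
Without the shock, $\theta_t=1/2$ forever.
\end{example}

\begin{example}[A firm that treats demand as exogenous]
Let $\Sp=\{0,1\}^d$, $\X=[0,1]^d$ and $\Theta=[\frac1{10},\frac9{10}]^d$. The demands $s_i'$ are conditionally independent Bernoulli variables with continuous, increasing means $h_i(s,x)$. The firm believes that the means are constants $\theta_i$. Its payoff is
\[
\sum_i\big\{x_i\,(\lambda+a_i(s,s'))-x_i^2/2\big\},
\]
with $a_i$ increasing in $s$. The shock raises the subsidy $\lambda$. The optimal $x_i$ is the projection of $\lambda+\mathbb E_\mu a_i(s,s')$ on $[0,1]$, and $\fit_i(m)$ is the projection of $\int h_i\,dm$ on $[\frac1{10},\frac9{10}]$.
\end{example}

\begin{example}[Three models]
Let $\Sp=\X=\Theta=\{0,1,2\}$ and $s'=x$. The models are $Q_0=(.6,.3,.1)$, $Q_1=(.2,.6,.2)$ and $Q_2=(.1,.3,.6)$. Action $0$ pays $0$. Before the shock, action $1$ pays $1_{\{s'=1\}}-\frac12$ and action $2$ pays $-1$. After it, action $1$ pays $-1$ and action $2$ pays $1_{\{s'=1\}}-\frac25$.
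\end{example}

\section{Main Results}

We maintain two assumptions, for every $p$ under consideration.

\begin{assumption}
$Q$ is stochastically increasing in $(s,x)$. The set $G_p(s,\mu)$ has least and greatest elements $\ug_p(s,\mu)$ and $\bar g_p(s,\mu)$, both increasing in $s$.
\end{assumption}

\begin{assumption}
For $m\in\I$, the set $\Theta(m)$ has least and greatest elements $\underline\theta(m)$ and $\bar\theta(m)$, both increasing in $m$.
\end{assumption}

Ghosh also takes $Q$ to be monotone, and his Assumptions 1 and 2 serve to deliver monotone policies. His Assumption 4 serves to make the best fit increase with $m$, and we read it in that sense. Our Assumption 2 holds in any dimension if $L$ is quasisupermodular in $\theta$ and has the single crossing property in $(\theta;m)$ (Milgrom and Shannon 1994).

\begin{definition}
A change from $p_1$ to $p_2$ is a \emph{positive shock} if $\ug_1\le\ug_2$ and $\bar g_1\le\bar g_2$. It is \emph{strict} if, in addition, there is $\sigma>0$ such that
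\[
m\in F_1(\theta),\quad m'\in F_2(\theta'),\quad|\theta-\theta'|\le\sigma\quad\Longrightarrow\quad m\le m'.
\]
\emph{Feedback is positive} if $\ug_p$ and $\bar g_p$ increase with $\mu$ for each $p$ considered.
\end{definition}

Positive feedback is implied by Ghosh's condition that changes in beliefs are positive shocks. Strictness can be checked on policies. Recall that \emph{Doeblin's condition} asks for a nonzero measure lying setwise below every $Q(\cdot|s,x)$.

\begin{lemma}\label{lem:strict}
A positive shock is strict if:
\begin{enumerate}
\item[(i)] under each policy $\bar g_1(\cdot,\theta)$, the laws of $s_t$ from any two initial states merge in total variation, as they do under Doeblin's condition; and
\item[(ii)] for some $\sigma>0$, $\bar g_1(s,\theta)\le\ug_2(s,\theta')$ whenever $|\theta-\theta'|\le\sigma$.
\end{enumerate}
Condition (ii) holds if $\bar g_1<\ug_2$ in every coordinate, or if $\X$ is finite and $\bar g_1\le\ug_2$.
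\end{lemma}

We begin with equilibria. Part (b) below is the first conclusion of Ghosh's theorem, included because we use the objects in its proof.

\begin{theorem}\label{thm:static}
Consider a positive shock.
\begin{enumerate}
\item[(a)] Suppose feedback is positive. For any $d$, and without identification, each economy has a least and a greatest equilibrium $(m,\mu)$. Their beliefs are point masses on the least and the greatest equilibrium models, and the shock raises both equilibria.
\item[(b)] If $d=1$ and the environment is identified, the shock raises $\min E_p$ and $\max E_p$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:limit}
The following hold almost surely.
\begin{enumerate}
\item[(a)] Suppose feedback is positive. If $\Gamma_p(s_t,x_t,\mu_t)\to0$, every limit point of $(m_t,\mu_t)$ lies between the least and the greatest equilibrium. The premise holds for the anticipated-utility agent and, under identification, for every $p$-learner.
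\item[(b)] Suppose $d=1$ and the environment is identified. For every $p$-learner, the limit points of $\theta_t$ form an interval contained in $E_p$. If this interval is a point, as it must be when $E_p$ has empty interior, every limit point of $(m_t,\mu_t)$ is an equilibrium.
\end{enumerate}
\end{theorem}

Two paths \emph{branch at $T$} if they are defined on one probability space, agree up to and including $s_T$, and path $i$ is a $p_i$-learner from date $T$. Behavior before $T$ is arbitrary, and so is the dependence between the paths after $T$. To measure how far $m\le m'$ is from holding, put
\[
\Delta(m,m')=\sup\Big\{\int f\,d(m-m'):f\text{ increasing and $1$-Lipschitz}\Big\}.
\]
The next theorem is our main result.

\begin{theorem}\label{thm:main}
Let the environment be identified and the shock strict. Suppose that $d=1$ or that feedback is positive. There are $C,c>0$, depending only on the primitives, $\mu_0$ and $\omega$, with the following property. For every $T\ge1$ and any two paths that branch at $T$, with probability at least $1-Ce^{-cT}$ there are $\theta_1^*\in E_1$ and $\theta_2^*\in E_2$ such that
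\begin{equation}\label{eq:main}
\limsup_t\theta^1_t\le\theta_1^*\le\theta_2^*\le\liminf_t\theta_t^2 .
\end{equation}
If feedback is positive, then in addition:
\begin{enumerate}
\item[(a)] on the same event, there are equilibria $(m_i^*,\theta_i^*)$ with $z\le m_1^*\le m_2^*\le w$ for all limit points $z$ of $m^1_t$ and $w$ of $m_t^2$;
\item[(b)] for each $\varepsilon>0$ there are $C_\varepsilon,c_\varepsilon>0$ such that, with probability at least $1-C_\varepsilon e^{-c_\varepsilon T}$,
\[
\theta_t^1\le\theta_t^2+\varepsilon\one\quad\text{and}\quad\Delta(m_t^1,m_t^2)\le\varepsilon\qquad\text{for all }t\ge T.
\]
\end{enumerate}
\end{theorem}

\head{Short proof sketch.} Over a block of dates $[t,\rho t]$, the new data approximate a steady state for the beliefs held during the block. When $d=1$, the best fit to pooled data lies between the best fits to its parts. Hence a model at which all steady states push beliefs up can only be crossed upward, and likewise downward. Strictness always places such barriers between the two paths. In higher dimensions there are no barriers. Instead we show that a small order defect $\Delta$ contracts, even when the two paths are read at different dates. Each path returns near each of its limit points, and running the two resulting loops against each other shows that a small defect between limit points is zero. Limit sets are connected, so the defect is zero for every pair.

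\medskip
For a scalar parameter we can say exactly what the shock must satisfy. Let $J=\fit(\I)$, a compact interval. Consider the following condition.
\begin{quote}
(N) For some $\sigma>0$, there are no $\theta',\theta\in J$ with $0<\theta-\theta'\le\sigma$ such that $\fit(f')\le\theta'$ for some $f'\in F_2(\theta')$ and $\fit(f)\ge\theta$ for some $f\in F_1(\theta)$.
\end{quote}
Strictness implies (N), since it would give $\theta\le\fit(f)\le\fit(f')\le\theta'$.

\begin{proposition}\label{prop:exact}
Let $d=1$ and let the environment be identified. Then (N) can replace strictness in conclusion \eqref{eq:main} of Theorem \ref{thm:main}. Conversely, suppose (N) fails and Doeblin's condition holds. Then, for some $\omega$, there are pairs of paths branching at dates $T_n\to\infty$ for which $\liminf\theta^2_t<\limsup\theta_t^1$ with probability tending to one.
\end{proposition}

Our last theorem says where the shocked agent goes. It applies even if the unshocked beliefs do not converge.

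\begin{theorem}\label{thm:select}
Let the environment be identified, and suppose that $d=1$ or that feedback is positive. Let $(p_\lambda)_{\lambda\in[0,1]}$ be a family in which every increase of $\lambda$ is a strict positive shock. Fix a $p_0$-learner and put $b=\limsup\theta_t^0$. Almost surely, for each $\lambda>0$ there is a least element $e(\lambda)$ of $E_\lambda$ above $b$. Let $\theta_t^{\lambda,T}$ be the posterior mean of a $p_\lambda$-learner who branches from this path at $T$. For all but countably many $\lambda$,
\[
\limsup_t\big|\theta_t^{\lambda,T}-e(\lambda)\big|\longrightarrow0\quad\text{in probability as }T\to\infty .
\]
\end{theorem}

\section{Analysis of Examples}

Example 1 is identified, satisfies Assumptions 1 and 2, and has positive feedback. Its shock is strict by Lemma \ref{lem:strict}. Theorem \ref{thm:main} gives $\theta_2^*\ge1/2$, hence $\theta_2^*=3/4$. By Theorem \ref{thm:limit}, the subsidized belief converges to $3/4$ with probability at least $1-Ce^{-cT}$.

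Example 2 is identified and satisfies both assumptions. The optimal action is Lipschitz in $\theta$. So by Lemma \ref{lem:strict}, every increase in $\lambda$ is strict if $0<h_i<1$, or if neither $h$ nor $a$ depends on $s$. Theorems \ref{thm:main} and \ref{thm:select} then apply for any $a$ when $d=1$, and in every dimension when each $a_i$ increases with $s'$.

The examples also mark the limits of the results.

\begin{proposition}\label{prop:sharp}
The following occur under Assumptions 1 and 2, with Bayesian agents.
\begin{enumerate}
\item[(a)] Under all the hypotheses of Theorem \ref{thm:main}, the shock can lower the limit belief with probability at least $16^{-T-1}$, for every $T$ and every joint law of the two paths.
\item[(b)] Without identification, a strict shock can lower it with probability at least $1/4$ for every $T$, even with $d=1$ and positive feedback.
\item[(c)] Without strictness, \eqref{eq:main} can fail with probability one for arbitrarily large $T$.
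\item[(d)] With $d=2$, identification and a strict shock, but without positive feedback, a coordinate of the unique equilibrium model and of the limit belief can fall.
\item[(e)] With $d=1$, but with neither identification nor positive feedback, a positive shock can lower the greatest equilibrium model.
\item[(f)] With $d=1$, identification, and actions decreasing in beliefs, a positive shock can strictly raise the unique equilibrium distribution. Thus part (b) of Ghosh's Theorem 2 fails.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) In Example 1, let the common history be that of the unshocked agent, whose belief stays at $1/2$. The shocked agent uses only actions $0$ and $2$, so each period she sees $y=0$ with probability at least $1/4$. After $2(T+1)$ such observations in a row her posterior mean is $1/6$. She then chooses $0$ forever, and $\theta^2_t\to0$.

(b) In Example 1, take $\Theta=\{\frac1{10},\frac9{10}\}$ with a uniform prior. State $1$ is uninformative, so the unshocked mean stays at $1/2$. With probability $1/4$ the first observation after the shock is $y=0$. The mean becomes $9/82<1/5$, and then converges to $1/10$.

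(c) In Example 1, take the null shock $p_2=p_1$ and an odd $T$. Before $T$, play action $1$ exactly $(T-1)/2$ times and action $0$ otherwise. Then $\theta_T=1/4$. Agent 1 breaks the tie in favor of action $1$ and converges to $1/2$. Agent 2 chooses $0$ and converges to $0$.

(d) In Example 2, take $d=2$, $h_i=x_i$, $a_1=0$, $a_2=1-2s_1'$ and $\lambda\in[\frac1{10},\frac9{10}]$. Then $x_1=\lambda$, so the first coordinate of the belief converges to $\lambda$. Hence $x_2$ and the second coordinate converge to $1-\lambda$. The same computation shows that $(\lambda,1-\lambda)$ is the only equilibrium model.

(e) In Example 3, the models have increasing likelihood ratios, so Assumption 2 holds. The predicted probability of state $1$ is $.3+.3\mu(1)$. Before the shock the agent moves from action $0$ to action $1$ when it exceeds $.5$. After the shock she moves from $0$ to $2$ when it exceeds $.4$. So the shock is positive. Before it, action $1$ with belief $\delta_1$ is an equilibrium. After it, only states $0$ and $2$ occur, and on such data the better of models $0$ and $2$ has $L\ge\frac12\log.06>\log.2=L(\cdot,1)$. Thus $\mu(1)=0$, the action is $0$, and $E_2=\{0\}$.

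(f) In Example 2, take $d=1$, $h=x$, $a=-s'$ and $\lambda\in[\frac12,1]$. The action is $\max\{\lambda-\theta,0\}$. In the unique equilibrium $x=\theta=\lambda/2$ and the state is Bernoulli with mean $\lambda/2$.
\end{proof}

\section{Concluding Remarks and Extensions}

The comparative statics of extremal equilibria carry over to the equilibria that a learner reaches, once she has enough data and the shock is strict. Several questions remain.

\head{The exact condition in higher dimensions.} Proposition \ref{prop:exact} is confined to $d=1$. For $d>1$ we have shown only that strictness suffices and cannot simply be deleted. Also, the converse in Proposition \ref{prop:exact} uses learners who make vanishing mistakes. Exact optimizers facing nondegenerate noise may need less than (N).

\head{Rates.} The order $e^{-cT}$ is optimal, but our compactness arguments do not give the best constant $c$.

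\head{Other shocks and spaces.} We have shocked payoffs and patience in compact spaces. A shock to $Q$ would pool data from two different kernels, and unbounded states would require tightness conditions. We have not treated either.

\appendix

\section{Mathematical Preliminaries}

On a compact Euclidean set, the stochastic order is a closed partial order (Kamae, Krengel and O'Brien 1977). In particular, monotone sequences converge. The indicator of a closed increasing set is a decreasing limit of increasing Lipschitz functions, so $\Delta(m,m')=0$ if and only if $m\le m'$. The function $\Delta$ is nonnegative, jointly convex, and $1$-Lipschitz in each argument.

A compact sublattice of $\mathbb R^d$ contains the coordinatewise supremum and infimum of each nonempty subset. By Tarski (1955), an increasing self-map $\varphi$ of such a lattice has the greatest fixed point $\sup\{\theta:\varphi(\theta)\ge\theta\}$ and the least fixed point $\inf\{\theta:\varphi(\theta)\le\theta\}$.

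Part (c) of the next lemma is the argument of Berk (1966).

\begin{lemma}\label{lem:cont}
(a) $\Gamma_p$ is continuous, so $F_p$ has convex values and a closed graph. (b) $\Theta(\cdot)$ has nonempty values and a closed graph. (c) Let $t_n\to\infty$, and let $\pi_n\in\M(Z)$ converge to $m\otimes Q$. Every limit point of the probability measures proportional to $\exp(t_n\int\log q_\theta\,d\pi_n)\,\mu_0(d\theta)$ is carried by $\Theta(m)$.
\end{lemma}

\begin{proof}
(a) The Bellman operator is a contraction on the continuous functions of $(s,\mu)$.

(b) The function $\ell(\pi,\theta)=\int\log q_\theta\,d\pi$ is a decreasing limit of continuous functions, hence upper semicontinuous on $\M(Z)\times\Theta$. It is continuous on $\M(Z)\times\Theta_+$, and $\Theta_+$ is open in $\Theta$. So maximizers exist. If $m_n\to m$ and $\Theta(m_n)\ni\theta_n\to\theta$, then $L(m,\theta)\ge\limsup L(m_n,\theta_n)\ge L(m,\theta')$ for each $\theta'\in\Theta_+$. Definition \ref{def:reg}(iii) gives $\theta\in\Theta(m)$.

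(c) Let $A$ be closed and disjoint from $\Theta(m)$. Choose $\theta'\in\Theta_+$ and numbers with $\max_AL(m,\cdot)<v<v'<L(m,\theta')$. For large $n$, $\ell(\pi_n,\cdot)\le v$ on $A$, and $\ell(\pi_n,\cdot)\ge v'$ on a fixed neighborhood $N$ of $\theta'$. The mass of $A$ is then at most $e^{-t_n(v'-v)}/\mu_0(N)$, which tends to zero.
\end{proof}

Under identification, $\fit$ is therefore continuous on $\I$.

\section{Proofs}

\subsection*{(i) Auxiliary lemmas}

\begin{proof}[Proof of Lemma \ref{lem:learner}]
For the anticipated-utility agent, use the uniform continuity of $\Gamma_p$. For the Bayesian agent, note that by telescoping the payoff of any plan under model $\theta'$ is
\[
V_p(s,\theta')-\mathbb E_{\theta'}\sum_k\beta^k\Gamma_p(s_k,x_k,\theta').
\]
So an optimal plan minimizes the $\mu_t$-average of this discounted loss. Put
\[
R=\int\sup_{s,x}|\Gamma_p(s,x,\theta')-\Gamma_p(s,x,\theta)|\,\mu_t(d\theta').
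\]
Following a Borel selection of $G_p(\cdot,\theta)$ forever gives an average loss of at most $R/(1-\beta)$. Hence $\int\Gamma_p(s_t,x_t,\theta')\mu_t(d\theta')\le R/(1-\beta)$, and $\Gamma_p(s_t,x_t,\theta)\le R+R/(1-\beta)$. By uniform continuity, $R\to0$ uniformly as $\|\mu_t-\delta_\theta\|\to0$.
\end{proof}

\begin{lemma}\label{lem:ext}
$F_p(\mu)$ has least and greatest elements $\um_p(\mu)$ and $\bar m_p(\mu)$. If $f\in\I$ is carried by $\{x\le\bar g_p(s,\mu)\}$, then $f\le\bar m_p(\mu)$. If it is carried by $\{x\ge\ug_p(s,\mu)\}$, then $f\ge\um_p(\mu)$.
\end{lemma}

\begin{proof}
The policy $\bar g=\bar g_p(\cdot,\mu)$ has upper semicontinuous coordinates, so it is Borel. Let $n_k$ be the law of $(s_k,x_k)$ under $\bar g$ and $Q$, starting at $\max\Sp$. By Assumption 1, $n_k$ decreases to a limit $\bar m$. Continuity of $Q$ and $\Gamma_p$ gives $\bar m\in F_p(\mu)$.

Let $f$ be as stated. If its state marginal is below that of $n_k$, then $f\le n_k$, because $\bar g$ is increasing. Its state marginal $fQ$ is then below $n_kQ$, the state marginal of $n_{k+1}$. By induction, $f\le\bar m$. The other half is symmetric.
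\end{proof}

Define
\[
\ophi_p(\theta)=\bar\theta(\bar m_p(\theta)),\qquad\uphi_p(\theta)=\underline\theta(\um_p(\theta)).
\]
By Lemma \ref{lem:ext}, a positive shock raises $\um,\bar m,\uphi,\ophi$. Under positive feedback all four are increasing in the belief. A strict shock gives $\bar m_1(\theta)\le\um_2(\theta)$ and $\ophi_1\le\uphi_2$.

\begin{proof}[Proof of Lemma \ref{lem:strict}]
The law of $(s_k,x_k)$ under $\bar g_1(\cdot,\theta)$ from $\max\Sp$ converges to $\bar m_1(\theta)$. By (i), so does the law from $\min\Sp$. By (ii) and Assumption 1, the latter is below the law under $\ug_2(\cdot,\theta')$ from $\min\Sp$, which converges to $\um_2(\theta')$. This proves strictness.

If (ii) fails, there are $s_n\to s$ and $\theta_n,\theta_n'\to\theta$ such that $x_n=\bar g_1(s_n,\theta_n)\to x$, $x_n'=\ug_2(s_n,\theta_n')\to x'$, and $x_n\not\le x_n'$. As the optimal correspondences have closed graphs, $x\le\bar g_1(s,\theta)\le\ug_2(s,\theta)\le x'$. Either stated condition then gives $x_n\le x_n'$ for large $n$, a contradiction.
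\end{proof}

\subsection*{(ii) Proof of Theorem \ref{thm:static}}

(a) Let $\theta^*$ be the greatest fixed point of $\ophi_p$. Then $(\bar m_p(\theta^*),\delta_{\theta^*})$ is an equilibrium. Given any equilibrium $(m,\mu)$, put $b=\bar\theta(m)$. Then $\mu\le\delta_b$, so $m\le\bar m_p(\mu)\le\bar m_p(b)$ and $b\le\ophi_p(b)$. Hence $b\le\theta^*$, $\mu\le\delta_{\theta^*}$ and $m\le\bar m_p(\theta^*)$. A positive shock raises $\ophi$, hence $\theta^*$, hence $\bar m(\theta^*)$. The least equilibrium is handled symmetrically.

(b) The set $F_p(\theta)$ is convex, so $\fit(F_p(\theta))=[\uphi_p(\theta),\ophi_p(\theta)]$. Thus $J$ is the disjoint union of $E_p$ and the sets
\[
U_p=\{\theta\in J:\uphi_p(\theta)>\theta\},\qquad D_p=\{\theta\in J:\ophi_p(\theta)<\theta\}.
\]
Both are open in $J$, because $F_p$ has a closed graph. By connectedness:
\begin{equation}\label{eq:ivt}
\text{a subinterval of $J$ contained in neither $U_p$ nor $D_p$ meets $E_p$.}
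\end{equation}
Since $\max J\notin U_p$ and $\min J\notin D_p$, it follows that $\max E_p=\max(J\setminus D_p)$ and $\min E_p=\min(J\setminus U_p)$. A positive shock gives $D_2\subset D_1$ and $U_1\subset U_2$. \qed

\subsection*{(iii) Typical paths and proof of Theorem \ref{thm:limit}}

Let $H$ be the diameter of $\Sp\times\X\times\Sp$. Let $\pi_{a,b}$ be the empirical distribution of $(s_t,x_t,s_{t+1})$ over $a\le t<b$, and $m_{a,b}$ its marginal on $(s,x)$. Then
\begin{equation}\label{eq:block}
m_b=\frac ab\,m_a+\Big(1-\frac ab\Big)m_{a,b},\qquad\|m_b-m_a\|\le\Big(1-\frac ab\Big)H .
\end{equation}
Put $\epsilon_t=\|\pi_{0,t}-m_t\otimes Q\|$. Call a realized path \emph{$(\eta,T)$-typical} if its transitions lie in $Z$, $\epsilon_t\le\eta$ for all $t\ge T$, and $\epsilon_t\to0$.

\begin{lemma}\label{lem:typ}
For each $\eta>0$ there are $C,c>0$ such that, whatever the agent's behavior, her path is $(\eta,T)$-typical with probability at least $1-Ce^{-cT}$.
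\end{lemma}

\begin{proof}
By Arzel\`a--Ascoli, the $1$-Lipschitz functions vanishing at a fixed point have a finite $\eta/4$-net in the supremum norm. For $f$ in the net, $t\int f\,d(\pi_{0,t}-m_t\otimes Q)$ is a martingale with increments bounded by $H$. By the Azuma--Hoeffding inequality, it exceeds $t\eta/2$ with probability at most $\exp(-t\eta^2/(8H^2))$. Sum over the net and over $t\ge T$. As $\eta$ is arbitrary, also $\epsilon_t\to0$ almost surely.
\end{proof}

This is the only probabilistic estimate needed for Theorems \ref{thm:limit} and \ref{thm:main}. A \emph{late sequence} is a sequence of $(\eta_n,T_n)$-typical paths with $\eta_n\to0$ and $T_n\to\infty$. It is a \emph{late $p$-sequence} if the $n$th path satisfies \eqref{eq:AO} from $T_n$ on. A quantity dated with index $n$ refers to the $n$th path. A single typical path, repeated, is a late sequence for any $T_n\to\infty$. For compact $N\subset\Theta$, put
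\[
\Gamma^N_p=\min_{\theta\in N}\Gamma_p(\cdot,\cdot,\theta),\qquad F_p[N]=\Big\{f\in\I:\int\Gamma_p^N\,df=0\Big\}.
\]

\begin{lemma}\label{lem:late}
Consider a late sequence and dates $T_n\le a_n<b_n$.
\begin{enumerate}
\item[(a)] If $m_{a_n}\to m$, then $m\in\I$ and every limit point of $\mu_{a_n}$ is carried by $\Theta(m)$. Under identification, $\mu_{a_n}\to\delta_{\fit(m)}$ and $\theta_{a_n}\to\fit(m)$.
\item[(b)] Assume identification and a late $p$-sequence. Suppose $\limsup a_n/b_n<1$ and $m_{a_n,b_n}\to f$. If a compact set $N\subset\Theta$ contains every limit point of every sequence $\theta_{t_n}$ with $a_n\le t_n<b_n$, then $f\in F_p[N]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first and third marginals of $\pi_{a,b}$ are within $H/(b-a)$ of each other, and
\[
\|\pi_{a,b}-m_{a,b}\otimes Q\|\le\frac{a\epsilon_a+b\epsilon_b}{b-a}.
\]
This gives $m\in\I$ in (a) and $f\in\I$ in (b). The rest of (a) is Lemma \ref{lem:cont}(c).

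For (b), take any $t_n\in[a_n,b_n)$. Every subsequence has a further subsequence along which $m_{t_n}$ converges. Along it, $\mu_{t_n}\to\delta_\theta$ for some $\theta\in N$, and \eqref{eq:AO} gives $\Gamma_p^N(s_{t_n},x_{t_n})\to0$. So $\Gamma^N_p(s_t,x_t)\to0$ uniformly on the blocks. Since $\Gamma^N_p$ is continuous, $\int\Gamma_p^N\,df=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}(a)]
Fix a typical path with $\Gamma_p(s_t,x_t,\mu_t)\to0$. Let $\Lambda$ be the limit set of $m_t$, and put $b=\sup\{\bar\theta(m):m\in\Lambda\}$. By Lemma \ref{lem:late}(a), every limit point $(s,x,\mu)$ of $(s_t,x_t,\mu_t)$ has $\mu\le\delta_b$. It also has $x\in G_p(s,\mu)$, so $x\le\bar g_p(s,b)$. Each $m\in\Lambda$ is carried by the limit points of $(s_t,x_t)$. Lemma \ref{lem:ext} therefore gives
\begin{equation}\label{eq:sub}
m\le\bar m_p(b)\quad\text{for all }m\in\Lambda,\qquad\text{and hence}\qquad b\le\ophi_p(b).
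\end{equation}
So $b$ is below the greatest fixed point of $\ophi_p$, which proves the upper bound. The lower bound is symmetric. Under identification, the premise follows from \eqref{eq:AO}, Lemma \ref{lem:late}(a) and the continuity of $\Gamma_p$.
\end{proof}

For the scalar case we need a betweenness property:
\begin{equation}\label{eq:between}
\fit(\alpha m+(1-\alpha)f)\text{ lies between }\fit(m)\text{ and }\fit(f)\qquad(m,f\in\I,\ \alpha\in[0,1]).
\end{equation}
Indeed, $L$ is linear in $m$, so $\fit$ has convex level sets, a fact familiar from the theory of elicitation (Lambert, Pennock and Shoham 2008). A continuous function on $[0,1]$ whose level sets are intervals takes no value outside the range between its endpoint values.

\begin{lemma}[Barriers]\label{lem:barrier}
Let $d=1$ and assume identification. Along a late $p$-sequence, suppose $T_n\le a_n\le b_n$, $\theta_{a_n}\to v$ and $\theta_{b_n}\to v'$. If $v'<v$, then $(v',v)\cap U_p=\emptyset$. If $v<v'$, then $(v,v')\cap D_p=\emptyset$.
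\end{lemma}

\begin{proof}
The two claims are symmetric. Suppose $y\in(v',v)\cap U_p$. For small $\xi>0$, the band $N=[y-\xi,y+\xi]$ lies in $(v',v)\subset J$, and
\[
\fit(f)>y+\xi\qquad\text{for all }f\in F_p[N].
\]
Otherwise, letting $\xi\to0$ would produce $f\in F_p(y)$ with $\fit(f)\le y$.

Let $b_n'$ be the first date after $a_n$ with $\theta_t\le y-\xi$. Let $a_n'$ be the last date before $b_n'$ with $\theta_t\ge y+\xi$. By \eqref{eq:block} and Lemma \ref{lem:late}(a), $\sup_{t\ge T_n}|\theta_{t+1}-\theta_t|\to0$. So $\theta_{a_n'}\to y+\xi$ and $\theta_{b_n'}\to y-\xi$, while $\theta_t\in N$ strictly between these dates.

Along a subsequence, $m_{a_n'}\to m$, $m_{a_n',b_n'}\to f$ and $a_n'/b_n'\to\alpha$. Then $\fit(m)=y+\xi$ and $\fit(\alpha m+(1-\alpha)f)=y-\xi$, so $\alpha<1$. Lemma \ref{lem:late}(b) gives $f\in F_p[N]$, so $\fit(f)>y+\xi$. This contradicts \eqref{eq:between}.
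\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}(b)]
Fix a typical path satisfying \eqref{eq:AO}. The steps of $\theta_t$ vanish, so its limit set is an interval $[l,h]\subset J$. If $l<h$, Lemma \ref{lem:barrier} applies in both directions and gives $(l,h)\subset E_p$, and $E_p$ is closed.

If $l=h$, then $\mu_t\to\delta_l$. Suppose $m_{b_n}\to f$, and take $a_n=\lfloor\sqrt{b_n}\rfloor$. Then $m_{a_n,b_n}\to f$. Lemma \ref{lem:late} with $N=\{l\}$ gives $f\in F_p(l)$ and $\fit(f)=l$.
\end{proof}

Both parts of Theorem \ref{thm:limit} were proved on every typical path, and we use them in this form below.

\subsection*{(iv) Proofs of Theorem \ref{thm:main} and Proposition \ref{prop:exact}}

By Lemma \ref{lem:typ}, it suffices to find $\eta$ and $T_0$ such that the conclusion holds whenever $T\ge T_0$ and both paths are $(\eta,T)$-typical. Smaller values of $T$ are absorbed into $C$.

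\head{The scalar case, under (N).} Put $A=J\setminus U_2$ and $B=J\setminus D_1$. These sets are closed, and (N) says that
\begin{equation}\label{eq:N}
\text{no }\theta'\in A\text{ and }\theta\in B\text{ satisfy }0<\theta-\theta'\le\sigma .
\end{equation}
By Theorem \ref{thm:limit}(b), $\limsup\theta_t^1\in E_1\subset B$ and $\liminf\theta_t^2\in E_2\subset A$. These will be $\theta_1^*$ and $\theta_2^*$, so we need only order them.

If no $\eta$ and $T_0$ work, there are a late $p_1$-sequence and a late $p_2$-sequence, branching at $T_n$, with $h_n=\limsup_t\theta^1_t>\liminf_t\theta_t^2=l_n$. By \eqref{eq:N}, $h_n-l_n>\sigma$. Pass to a subsequence with $h_n\to h\in B$, $l_n\to l\in A$ and $\theta_{T_n}\to v$. Then $l<h$.

Lemma \ref{lem:barrier} gives $[v,h]\subset B$ if $v<h$, and $[l,v]\subset A$ if $l<v$. Let $y$ be the median of $l,v,h$. In every case $[l,y]\subset A$ and $[y,h]\subset B$. At least one of these intervals is nondegenerate, which contradicts \eqref{eq:N}. This proves the scalar case and the first half of Proposition \ref{prop:exact}.

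\head{Positive feedback.} For real $t\ge1$, write $m_t=m_{\lfloor t\rfloor}$. By compactness of $\I$ and the continuity and monotonicity of $\fit$, we can fix $\kappa>0$ and $r>1$ such that, for $m,m'\in\I$,
\begin{align}
\Delta(m,m')\le\kappa&\ \Longrightarrow\ \fit(m)\le\fit(m')+\tfrac\sigma3\one,\label{eq:kappa}\\
\|m-m'\|\le(1-1/r)H&\ \Longrightarrow\ |\fit(m)-\fit(m')|\le\tfrac\sigma3 .\label{eq:r}
\end{align}
Put $K=r/(r-1)$, so that $K/r+1=K$.

\begin{lemma}[Contraction]\label{lem:contr}
For each $\varepsilon>0$ there are $\eta$ and $T_0$ with the following property. Let $T\ge T_0$, and let path $i$ be $(\eta,T)$-typical and satisfy \eqref{eq:AO} for $p_i$ from $T$ on. For all real $a,a'\ge T$ and $\rho\in[1,r]$,
\[
\Delta(m^1_a,m^2_{a'})\le\kappa\quad\Longrightarrow\quad\Delta(m^1_{\rho a},m^2_{\rho a'})\le\Delta(m^1_a,m^2_{a'})/\rho+\varepsilon .
\]
The same holds if $m^2_t$ is replaced by a constant equal to any equilibrium distribution for $p_2$.
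\end{lemma}

\begin{proof}
Otherwise there are late sequences of counterexamples. Along a subsequence, $\rho_n\to\rho$, and
\[
m^1_{a_n}\to z,\qquad m^2_{a_n'}\to w,\qquad m^1_{\rho_na_n}\to z',\qquad m^2_{\rho_na_n'}\to w'.
\]
These limits lie in $\I$, with $\Delta(z,w)\le\kappa$ and $\Delta(z',w')\ge\Delta(z,w)/\rho+\varepsilon$. If $\rho=1$, then $z'=z$ and $w'=w$, which is impossible. So $\rho>1$, and by \eqref{eq:block}
\[
z'=z/\rho+(1-1/\rho)f,\qquad w'=w/\rho+(1-1/\rho)f',
\]
where $f$ and $f'$ are the limits of the block frequencies.

Let $N$ and $N'$ be the sets of points of $\Theta$ within $\sigma/3$ of $\fit(z)$ and $\fit(w)$, respectively. They are compact sublattices. By \eqref{eq:block}, \eqref{eq:r} and Lemma \ref{lem:late}, $f\in F_1[N]$ and $f'\in F_2[N']$. In the constant case, $f'=w\in F_2(\fit(w))\subset F_2[N']$ as well.

Put $\theta^+=\max N$ and $\theta^-=\min N'$. Positive feedback and Lemma \ref{lem:ext} give $f\le\bar m_1(\theta^+)$ and $f'\ge\um_2(\theta^-)$. By \eqref{eq:kappa}, $\theta^+\le\theta^-+\sigma\one$, so $\theta^+\vee\theta^-$ is within $\sigma$ of $\theta^-$. Strictness gives
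\[
f\le\bar m_1(\theta^+\vee\theta^-)\le\um_2(\theta^-)\le f'.
\]
By convexity, $\Delta(z',w')\le\Delta(z,w)/\rho$, a contradiction.
\end{proof}

\emph{Step 1: all dates.} Apply Lemma \ref{lem:contr} with a tolerance $\varepsilon'\le\kappa/K$. Since $m_T^1=m_T^2$, induction gives $\Delta(m^1_t,m^2_t)\le K\varepsilon'$ at the dates $t=r^kT$. One more application gives
\begin{equation}\label{eq:all}
\Delta(m^1_t,m^2_t)\le(K+1)\varepsilon'\qquad\text{for all }t\ge T .
\end{equation}
Along late sequences, $\Delta(m^1_{t_n},m^2_{t_n})\to0$ implies $\limsup(\theta^1_{t_n}-\theta^2_{t_n})\le0$, by Lemma \ref{lem:late}(a) and Assumption 2. So taking $\varepsilon'$ and $\eta$ small and $T_0$ large proves part (b).

\medskip
\emph{Step 2: the limit sets are ordered.} Fix two typical paths satisfying \eqref{eq:all} with $(K+1)\varepsilon'\le\kappa/2$. Let $\Lambda^i\subset\I$ be the limit set of $m_t^i$. It is compact, and it is connected because the steps of $m^i_t$ vanish. Some pair in $\Lambda^1\times\Lambda^2$ has $\Delta\le\kappa/2$. We claim that
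\begin{equation}\label{eq:gap}
(z,w)\in\Lambda^1\times\Lambda^2,\quad\Delta(z,w)<\kappa\quad\Longrightarrow\quad\Delta(z,w)=0 .
\end{equation}
Since $\Delta$ is continuous on the connected set $\Lambda^1\times\Lambda^2$, the claim implies that it vanishes there.

To prove \eqref{eq:gap}, fix $\varepsilon>0$ with $\Delta(z,w)+2\varepsilon\le\kappa$ and $5K\varepsilon\le\kappa$. Since $\epsilon_t\to0$ on both paths, Lemma \ref{lem:contr} holds with tolerance $\varepsilon$ at all sufficiently late dates. Take dates $t_n\to\infty$ with $m^1_{t_n}\to z$, such that the fractional parts of $\log_rt_n$ converge. Multiplying the $t_n$ by factors tending to one, we may assume that their ratios are integer powers of $r$. By \eqref{eq:block} this does not change the limit.

Hence there are an arbitrarily late date $a$ and an integer $k\ge1$ such that $m^1_a$ and $m^1_{r^ka}$ are both within $\varepsilon$ of $z$. Choose $a'$ and $k'$ in the same way for $w$. Define
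\[
\Delta_j=\Delta\big(m^1_{r^{(j\bmod k)}a},\ m^2_{r^{(j\bmod k')}a'}\big),\qquad j\ge0 .
\]
This sequence is periodic, and $|\Delta_0-\Delta(z,w)|\le2\varepsilon$. Restarting either loop moves one argument by at most $2\varepsilon$. So Lemma \ref{lem:contr} gives $\Delta_{j+1}\le\Delta_j/r+5\varepsilon$ whenever $\Delta_j\le\kappa$. By induction, $\Delta_j\le\kappa$ for all $j$. By periodicity, $\max_j\Delta_j\le\max_j\Delta_j/r+5\varepsilon$, that is, $\max_j\Delta_j\le5K\varepsilon$. Thus $\Delta(z,w)\le(5K+2)\varepsilon$, and letting $\varepsilon\to0$ proves \eqref{eq:gap}.

\medskip
\emph{Step 3: separating equilibria.} Put
\[
h=\limsup\theta_t^1=\sup\fit(\Lambda^1),\qquad l=\liminf\theta^2_t=\inf\fit(\Lambda^2).
\]
Step 2 and Assumption 2 give $h\le l$. By \eqref{eq:sub} and its mirror image, $h\le\ophi_1(h)$ and $\uphi_2(l)\le l$. Also $\ophi_1\le\uphi_2$, and both maps are increasing. So both map $\{\theta\in\Theta:h\le\theta\le l\}$ into itself.

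Let $\theta_1^*$ and $\theta_2^*$ be their least fixed points in this set. Then $\theta_1^*\le\theta_2^*$. Put $m_1^*=\bar m_1(\theta_1^*)$ and $m_2^*=\um_2(\theta_2^*)$. Each $(m_i^*,\theta_i^*)$ is an equilibrium, and for $z\in\Lambda^1$ and $w\in\Lambda^2$,
\[
z\le\bar m_1(h)\le m_1^*\le m_2^*\le\um_2(l)\le w .
\]
This proves \eqref{eq:main} and part (a). \qed

\begin{proof}[Proof of the converse in Proposition \ref{prop:exact}]
We let the agents make vanishing mistakes, as in Fudenberg and Kreps (1993). To \emph{play} $f\in\I$ is to draw $x$ from its conditional law given $s$. If $f\in F_p(\theta)$, we use a version of this law carried by $G_p(s,\theta)$ for every $s$. Under Doeblin's condition the resulting chain is uniformly ergodic, so its frequencies converge to $f$, uniformly in the initial state.

Fix $n$. As (N) fails, there are $\theta'\in J\setminus U_2$ and $\theta\in J\setminus D_1$ with $0<\theta-\theta'\le1/n$. Choose $m\in\I$ with $\fit(m)=\theta$, taking $m\in F_1(\theta)$ if $\theta\in E_1$. Choose $f\in F_2(\theta')$ with $\fit(f)=\theta'$ if $\theta'\in E_2$, and with $\fit(f)<\theta'$ otherwise. Both agents play $m$ until $T$, and then continue as follows.
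\begin{itemize}
\item Agent 1 plays $m$ forever if $\theta\in E_1$. Otherwise $\theta\in U_1$, and she uses anticipated utility.
\item Agent 2 plays $f$ forever if $\theta'\in E_2$. Otherwise $\theta'\in D_2$. She then plays $f$ until $\rho T$, where $\fit(m/\rho+(1-1/\rho)f)=\theta'$, and uses anticipated utility afterwards.
\end{itemize}
As $T\to\infty$, two things hold with probability tending to one. First, at all dates after $T$ at which $m$ or $f$ is played, the posterior is within $2/n$ of $\delta_\theta$ or $\delta_{\theta'}$, respectively. This follows from the law of large numbers, Lemma \ref{lem:late}(a) and \eqref{eq:between}. Second,
\[
\limsup\theta_t^2<(\theta+\theta')/2<\liminf\theta^1_t .
\]
This follows from the law of large numbers when an equilibrium is played forever, and otherwise from Lemma \ref{lem:barrier} and the openness of $U_1$ and $D_2$. Fix $T_n\ge n$ for which both hold with probability at least $1-1/n$.

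Let $\omega_0$ be a modulus of continuity for $\Gamma_1$ and $\Gamma_2$. The losses $\Gamma_i(s_t,x_t,\mu_t)$ tend to zero almost surely, and on the above event they are at most $\omega_0(2/n)$ from $T_n$ on. By Egorov's theorem, with probability at least $1-2/n$ they are bounded from $T_n$ on by a deterministic sequence $\gamma_n(t)\le\omega_0(2/n)$ that tends to zero. Modify each rule so that it switches permanently to anticipated utility just before this bound would be violated. The function $\gamma(t)=\max\{\gamma_n(t):T_n\le t\}$ tends to zero. So all the modified rules satisfy \eqref{eq:AO} with one $\omega$.
\end{proof}

\subsection*{(v) Proof of Theorem \ref{thm:select}}

\emph{Existence and monotonicity of $e$.} Work on a typical unshocked path. If $d=1$, then $b\in E_0$, so $b\notin D_\lambda$. By \eqref{eq:ivt}, the closed set $E_\lambda$ has a least point $e(\lambda)\ge b$. For $\lambda<\lambda'$ we have $e(\lambda')\notin U_\lambda$, so \eqref{eq:ivt} gives $e(\lambda)\le e(\lambda')$.

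Under positive feedback, \eqref{eq:sub} gives $b\le\ophi_0(b)\le\uphi_\lambda(b)$. So the iterates of $\uphi_\lambda$ from $b$ increase to a limit $e(\lambda)$. It is in $E_\lambda$, because $F_\lambda$ has a closed graph and $\fit$ is continuous. Every $\theta\in E_\lambda$ satisfies $\uphi_\lambda(\theta)\le\theta$, so if $\theta\ge b$ it bounds all the iterates. Thus $e(\lambda)$ is the least such point. It is a fixed point of $\uphi_\lambda$, and it increases with $\lambda$.

In both cases $e(\lambda)$ is a Borel function of $b$. The expectation of the sum of its coordinates increases with $\lambda$, so it is right-continuous outside a countable set. Fix $\lambda\in(0,1)$ outside that set. Then $e(\lambda')\downarrow e(\lambda)$ almost surely as $\lambda'\downarrow\lambda$.

By Theorem \ref{thm:main}, $\liminf_t\theta_t^{\lambda,T}\ge e(\lambda)$ with probability tending to one. It remains to show, for each fixed $\lambda'>\lambda$, that
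\begin{equation}\label{eq:up}
\limsup_t\theta_t^{\lambda,T}\le e(\lambda')\quad\text{with probability tending to one.}
\end{equation}

\emph{The scalar case.} Apply \eqref{eq:N} to the shock from $\lambda$ to $\lambda'$. It gives $(e,e+\sigma]\cap J\subset D_\lambda$ for every $e\in E_{\lambda'}$. With probability tending to one, $\theta_T\le e(\lambda')+\sigma/2$. The left side of \eqref{eq:up} belongs to $E_\lambda$, so if it exceeds $e(\lambda')$, it exceeds $e(\lambda')+\sigma$.

Suppose both occurred along a late $p_\lambda$-sequence. Along a subsequence, the values of $e(\lambda')$ would converge to some $e\in E_{\lambda'}$, and beliefs would rise from a limit at most $e+\sigma/2$ to a limit at least $e+\sigma$. This contradicts Lemma \ref{lem:barrier}. So \eqref{eq:up} follows from Lemma \ref{lem:typ}.

\emph{Positive feedback.} Let $m^*=\um_{\lambda'}(e(\lambda'))$, an equilibrium distribution for $p_{\lambda'}$. By \eqref{eq:sub} and strictness, every limit point of $m_t^0$ is below $\bar m_0(b)\le m^*$. Hence $\Delta(m_T,m^*)\to0$ almost surely.

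Apply the constant version of Lemma \ref{lem:contr} to the shock from $\lambda$ to $\lambda'$, with tolerance $\kappa/K$. With probability tending to one, the shocked path is sufficiently typical and $\Delta(m_T,m^*)\le\kappa$. Then $\Delta(m_{r^kT},m^*)\le\kappa$ for all $k$. At late dates the lemma applies with any tolerance $\varepsilon$, so $\limsup_t\Delta(m_t,m^*)\le(K+1)\varepsilon$ for every $\varepsilon>0$. Every limit point of the shocked frequencies is therefore below $m^*$. Since $\fit(m^*)=e(\lambda')$, this proves \eqref{eq:up}. \qed

\section*{References}
{\small
\begin{list}{}{\leftmargin2em\itemindent-2em\itemsep1pt\parsep0pt}
\item Anderson, R., H. Duanmu, A. Ghosh and M. A. Khan (2024). On existence of Berk--Nash equilibria in misspecified Markov decision processes with infinite spaces. \emph{J. Econ. Theory}; arXiv:2206.08437.
\item Balbus, \L., W. Olszewski, K. Reffett and \L. Wo\'zny (2022). Iterative monotone comparative statics. SGH KAE Working Paper 2022-072.
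\item Bena\"im, M. and M. Faure (2012). Stochastic approximation, cooperative dynamics and supermodular games. \emph{Ann. Appl. Probab.} 22.
\item Bena\"im, M., J. Hofbauer and S. Sorin (2005). Stochastic approximations and differential inclusions. \emph{SIAM J. Control Optim.} 44.
\item Berk, R. (1966). Limiting behavior of posterior distributions when the model is incorrect. \emph{Ann. Math. Statist.} 37.
\item Echenique, F. (2002). Comparative statics by adaptive dynamics and the correspondence principle. \emph{Econometrica} 70.
\item Esponda, I. and D. Pouzo (2021). Equilibrium in misspecified Markov decision processes. \emph{Theor. Econ.} 16.
\item Esponda, I. and D. Pouzo (2025). Berk--Nash rationalizability. arXiv:2505.20708.
\item Esponda, I., D. Pouzo and Y. Yamamoto (2021). Asymptotic behavior of Bayesian learners with misspecified models. \emph{J. Econ. Theory} 195.
\item Frick, M., R. Iijima and Y. Ishii (2023). Belief convergence under misspecified learning: a martingale approach. \emph{Rev. Econ. Stud.} 90.
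\item Fudenberg, D. and D. Kreps (1993). Learning mixed equilibria. \emph{Games Econ. Behav.} 5.
\item Ghosh, A. (2025). Robust comparative statics with misspecified Bayesian learning. arXiv:2407.17037, version of March 14, 2025.
\item Heidhues, P., B. K\H oszegi and P. Strack (2018). Unrealistic expectations and misguided learning. \emph{Econometrica} 86.
\item Heidhues, P., B. K\H oszegi and P. Strack (2021). Convergence in models of misspecified learning. \emph{Theor. Econ.} 16.
\item Hirsch, M. (1999). Chain transitive sets for smooth strongly monotone dynamical systems. Reprinted as arXiv:1204.1703.
\item Hopenhayn, H. and E. Prescott (1992). Stochastic monotonicity and stationary distributions for dynamic economies. \emph{Econometrica} 60.
\item Kamae, T., U. Krengel and G. O'Brien (1977). Stochastic inequalities on partially ordered spaces. \emph{Ann. Probab.} 5.
\item Lambert, N., D. Pennock and Y. Shoham (2008). Eliciting properties of probability distributions. \emph{Proc. ACM Conference on Electronic Commerce}.
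\item Milgrom, P. and J. Roberts (1990). Rationalizability, learning, and equilibrium in games with strategic complementarities. \emph{Econometrica} 58.
\item Milgrom, P. and J. Roberts (1994). Comparing equilibria. \emph{Amer. Econ. Rev.} 84.
\item Milgrom, P. and C. Shannon (1994). Monotone comparative statics. \emph{Econometrica} 62.
\item Sabarwal, T. (2025). Order nearest comparative statics of equilibria. Working paper, University of Kansas.
\item Satpathy, A. (2026). Coarse learning in Markov decision problems. arXiv:2612.17088.
\item Tarski, A. (1955). A lattice-theoretical fixpoint theorem and its applications. \emph{Pacific J. Math.} 5.
\end{list}}

\end{document}
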